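\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Condition}[Theorem]{Condition}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Khr}{Khr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\HFL}{\widehat{\mathrm{HFL}}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\title{Khovanov homology detects the Borromean rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a link with $n\ge 3$ components whose linking numbers vanish and whose multi-variable Alexander polynomial does not. We prove that the Khovanov homology of $L$ over $\bZ/2$ has rank at least $2^{n+2}$, and that only the Borromean rings attain this bound. It follows that Khovanov homology detects the Borromean rings, and that they are the unique minimizer of the rank among three-component links with vanishing linking numbers and non-zero triple linking number.
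\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $L\subset S^3$ be an oriented link with $n$ components, and write
$$
r(L):=\rank_{\bZ/2}\Kh(L;\bZ/2)
$$
for the total rank of its Khovanov homology \cite{Kho}. This number is unchanged by mirroring and by reversing components, and it satisfies
\begin{equation}\label{eq_basic}
r(L)\ge 2^n.
\end{equation}
Answering a question of Batson and Seed \cite{BaSe}, Xie and Zhang \cite{XZ} proved that equality holds in \eqref{eq_basic} exactly for the forests of unknots, which are the links built from unknots and Hopf links by connected sums and split unions. The heart of their proof is a rigidity principle. If a link has the linking numbers of a forest of unknots, and its Khovanov homology is as small as these linking numbers allow, then it is isotopic to that forest.

The simplest linking phenomenon that linking numbers cannot see is that of the Borromean rings $B$, the closure of the braid $(\sigma_1\sigma_2^{-1})^3$. It is measured by Milnor's triple linking number. We have $r(B)=32$, which is four times the bound \eqref{eq_basic}. To our knowledge, the following question has remained open.

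\begin{Question}\label{question}
Does Khovanov homology detect the Borromean rings?
\end{Question}

We answer it by extending the rigidity principle to higher order linking. A link is called \emph{algebraically split} if all its pairwise linking numbers are zero. We denote the multi-variable Alexander polynomial of $L$ by $\Delta_L$.

\begin{Theorem}\label{thm_main}
Suppose $L$ is an algebraically split link with $n\ge 3$ components and $\Delta_L\neq 0$. Then $r(L)\ge 2^{n+2}$. Equality holds if and only if $L$ is isotopic to the Borromean rings.
\end{Theorem}

Here and below, isotopies of links in $S^3$ are not required to respect orientations or the order of the components. The unlink shows that the hypothesis on $\Delta_L$ cannot be dropped. The inequality is also valid for $n=2$, where it is attained by the Whitehead link.

The following detection results for Khovanov homology are the ones most closely related to ours.
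\begin{enumerate}
\item It detects the unknot \cite{KM}, the unlinks \cite{HN,BaSe}, the trefoils \cite{BS}, and the Hopf links \cite{BSX}.
\item Its rank detects the class of forests of unknots \cite{XZ}. The three-component links with $r(L)\le 12$ are classified in \cite{XZsmall}.
\item It detects the link L7n1 \cite{LXZ}, and the torus links $T(2,4)$, $T(2,6)$, $T(2,8)$ and $T(2,10)$ \cite{XZ,Mar,BD}.
\item It detects the figure-eight knot \cite{BDLLS}, the cinquefoils \cite{BHS}, and the knot $5_2$ \cite{BS2}.
\item It detects the Whitehead link and the link L7n2 \cite{BD2}.
\end{enumerate}
On the Heegaard Floer side, detection results for the Borromean rings were obtained by Gorsky, Lidman, Liu and Moore \cite{GLLM}. We do not use them. The hypothesis of Theorem \ref{thm_main} concerns only a total rank, and the link is not assumed to be Brunnian or to have unknotted components.

Theorem \ref{thm_main} has two consequences, the first of which answers Question \ref{question}.

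\begin{Corollary}\label{cor_detect}
If $L$ is an oriented link and $\Kh(L;\bZ/2)\cong \Kh(B;\bZ/2)$ as bi-graded vector spaces, then $L$ is isotopic to $B$. The same is true with $\bZ$-coefficients.
\end{Corollary}

\begin{proof}
By the universal coefficient theorem it suffices to treat $\bZ/2$. The links $L$ and $B$ have the same Jones polynomial $V$. The skein relation gives
$$
V(1)=(-2)^{n-1},\qquad V'(1)=\tfrac32\, V(1)\sum_{i<j}\ell_{ij},
$$
where $\ell_{ij}$ are the linking numbers of $L$. Hence $n=3$ and $\ell_{12}+\ell_{13}+\ell_{23}=0$. We also have $\det(L)=|V(-1)|=16$.

By Lee's theorem \cite{Lee}, $\Kh(L;\bQ)$ is non-zero in homological degree $2(\ell_{ij}+\ell_{ik})=-2\ell_{jk}$ whenever $\{i,j,k\}=\{1,2,3\}$. Hence so is $\Kh(L;\bZ/2)$. The standard diagram of $B$ has three positive and three negative crossings, so its homology is supported in degrees between $-3$ and $3$. Therefore the linking numbers of $L$ are either all zero, or are $1,-1,0$ in some order.

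The Conway polynomial of $L$ has the form $\nabla(z)=c_2z^2+c_4z^4+\cdots$, where $c_2=\ell_{12}\ell_{13}+\ell_{12}\ell_{23}+\ell_{13}\ell_{23}$ by \cite{Hos}. In the second case $c_2=-1$, and $\det(L)=|\nabla(2\sqrt{-1})|$ is congruent to $4$ modulo $8$, which is false. Thus $L$ is algebraically split. Since $\det(L)\neq0$ we have $\Delta_L\ne 0$, and Theorem \ref{thm_main} applies.
\end{proof}

\begin{Corollary}\label{cor_triple}
Suppose an $n$-component link $L$ has an algebraically split three-component sublink $L'$ with non-zero triple linking number. Then $r(L)\ge 2^{n+2}$. If equality holds, then $L'$ is isotopic to $B$.
\end{Corollary}

\begin{proof}
The coefficient of $z^4$ in the Conway polynomial of $L'$ is the square of the triple linking number \cite{Coc}, so $\Delta_{L'}\ne0$. By \cite[Theorem 1.1]{BaSe} and \eqref{eq_basic}, we have $r(L)\ge 2^{n-3}\,r(L')$. Now apply Theorem \ref{thm_main} to $L'$.
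\end{proof}

The split union of $B$ with an unlink shows that this bound is sharp for every $n\ge 3$.

The strategy of the proof is taken from \cite{XZ}. There, a lower bound on Floer homology that depends only on homotopy information is made to meet the upper bound from Khovanov homology. Equality must then hold in each grading separately, and the detection of the Thurston norm produces simple spanning surfaces. We run this argument in link Floer homology, as in \cite[Section 6]{XZ}, with the graded inequality \eqref{eq_graded} below playing the role of the one that Xie and Zhang obtain from instanton homology with local coefficients.

In our situation the surfaces are punctured tori instead of disks, and a different argument is needed to recognize the link. We show that the zero surgery on $L$ is the $3$-torus, and that the three surfaces cut it into a cube containing three arcs. These arcs form a braid along each of the four diagonals of the cube. By solving an equation in a free group, we prove that such arcs are straight. This identifies the exterior of $L$ with that of $B$. Infinitely many links have this exterior, and we finish by computing $r$ for all of them.

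\section{Link Floer homology}\label{sec_HFL}

This section lists the results from Floer theory that we use. Let $L=K_1\cup\cdots\cup K_n$ be an oriented algebraically split link with $n\ge2$. Let $E$ be its exterior, and let $\mu_i$ and $\lambda_i$ be the meridian and the Seifert longitude of $K_i$. Link Floer homology \cite{OS} is a finite dimensional vector space
$$
\HFL(L)=\bigoplus_{s\in\bZ^n}\HFL(L,s).
$$
We take coefficients in $\bQ$, with the sign convention used in \cite{Dow}; see \cite{Sar} and \cite[Section 2]{BD} for this version of the theory. Collapsing the grading $s$ to $s_1+\cdots+s_n$ gives the knot Floer homology $\HFK(L)$.

By \cite{OS}, the graded Euler characteristic is
\begin{equation}\label{eq_euler}
P_L:=\sum_s\chi\big(\HFL(L,s)\big)\,x_1^{s_1}\cdots x_n^{s_n}\doteq \Delta_L\cdot\prod_{i=1}^n(x_i-1),
\end{equation}
where $\doteq$ denotes equality up to a signed monomial. The support of $P_L$ is invariant under $s\mapsto -s$.

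Forgetting the components other than $K_i$ gives a spectral sequence from $\HFL(L)$ to $2^{n-1}$ copies of $\HFK(K_i)$ \cite{OS}. Since the linking numbers vanish, it identifies $s_i$ with the Alexander grading of $K_i$. Therefore, for every $j\in\bZ$,
\begin{equation}\label{eq_graded}
\sum_{s\,:\,s_i=j}\dim\HFL(L,s)\ \ge\ 2^{n-1}\dim\HFK(K_i,j).
\end{equation}

Dowlin \cite[Corollary 1.7]{Dow} proved that $\dim\HFK(L)\le 2^{n-1}\dim\Khr(L;\bQ)$, where $\Khr$ is reduced Khovanov homology. By \cite[Corollary 3.2.C]{Shu} we have $r(L)=2\rank_{\bZ/2}\Khr(L;\bZ/2)$. The universal coefficient theorem then gives
\begin{equation}\label{eq_dowlin}
\dim\HFL(L)\le 2^{n-2}\,r(L).
\end{equation}

\begin{Theorem}[\cite{OSnorm,Ninorm}]\label{thm_norm}
Suppose $L$ is non-split. For $h\in H^1(E;\bZ)$ with $h_i:=h(\mu_i)$, the Thurston norm $\|h\|_T$ satisfies
$$
\|h\|_T+\sum_i|h_i|=2\max\Big\{\sum_i h_is_i\ :\ \HFL(L,s)\ne0\Big\}.
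$$
\end{Theorem}

\begin{Theorem}\label{thm_fibered}
Suppose $L$ is non-split, and $\HFK(L)$ is one-dimensional in its highest non-zero Alexander grading. Let $s\in\bZ^n$ be the grading of the corresponding summand of $\HFL(L)$. Then:
\begin{enumerate}
\item $L$ is fibered \cite{Ghi,Ni,Juh};
\item $\HFL(L,s-e_i)\neq0$ for each standard basis vector $e_i$ \cite{BD}.
\end{enumerate}
\end{Theorem}

Part (2) is the multi-graded statement established in the proof of \cite[Theorem 4.1]{BD}. It extends a theorem of Baldwin and Vela-Vick \cite{BVV} from fibered knots to fibered links.

\section{Coefficients of Laurent polynomials}

This section proves the inequality in Theorem \ref{thm_main}. For a Laurent polynomial $P$, let $\|P\|$ be the sum of the absolute values of its coefficients.

\begin{Lemma}\label{lem_poly}
Suppose $P\in\bZ[x_1^{\pm1},\dots,x_n^{\pm1}]$ is non-zero and is divisible by $\prod_i(x_i-1)^2$.
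\begin{enumerate}
\item We have $\|P\|\ge4^n$.
\item Suppose in addition that $\|P\|=4^n$, that the support of $P$ is invariant under $s\mapsto-s$, and that it meets each hyperplane $\{s_i=0\}$. Then there are positive integers $d_i$ such that
$$
P=\pm\prod_{i=1}^n\big(x_i^{d_i}-2+x_i^{-d_i}\big).
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We argue by induction on $n$, the case $n=0$ being trivial. Write $P=\sum_jP_jx_n^j$, where $P_j$ does not involve $x_n$. Each $P_j$ is divisible by $\prod_{i<n}(x_i-1)^2$, so $\|P_j\|\ge4^{n-1}$ whenever $P_j\neq0$. Divisibility by $(x_n-1)^2$ means that
\begin{equation}\label{eq_moments}
\sum_jP_j=0,\qquad\sum_jjP_j=0.
\end{equation}
Hence at least three of the $P_j$ are non-zero. If at least four are non-zero, we are done. If exactly three are, with indices $j_1<j_2<j_3$, then \eqref{eq_moments} gives
$$
(j_2-j_1)P_{j_1}=(j_3-j_2)P_{j_3},\qquad P_{j_2}=-P_{j_1}-P_{j_3}.
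$$
Thus $P_{j_1}$ is a positive multiple of $P_{j_3}$, and $\|P\|=2\|P_{j_1}\|+2\|P_{j_3}\|\ge4^n$.

(2) The set $\{j:P_j\neq0\}$ now has three or four elements. It is symmetric and contains $0$, so it equals $\{-d_n,0,d_n\}$ for some $d_n>0$. By \eqref{eq_moments}, $P$ is the product of $x_n^{d_n}-2+x_n^{-d_n}$ and a polynomial in the remaining variables. The same holds for every variable, so $P$ is an integer multiple of the stated product. The multiple is $\pm1$ because $\|P\|=4^n$.
\end{proof}

\begin{Proposition}\label{prop_lower}
If $L$ is algebraically split with $n\ge2$ components and $\Delta_L\ne0$, then
\begin{equation}\label{eq_chain}
4^n\le\|P_L\|\le\dim\HFL(L)\le2^{n-2}\,r(L).
\end{equation}
In particular, $r(L)\ge2^{n+2}$.
\end{Proposition}

\begin{proof}
By the Torres formula \cite{Tor}, $\Delta_L$ vanishes when any one variable is set equal to $1$. Hence $P_L$ is a non-zero multiple of $\prod_i(x_i-1)^2$. The three inequalities follow from Lemma \ref{lem_poly}, \eqref{eq_euler} and \eqref{eq_dowlin} respectively.
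\end{proof}

\section{Topological properties from link Floer homology}

The rest of the paper concerns the case of equality. Note that the following condition does not depend on the orientation of $L$.

\begin{Condition}\label{cond}
The link $L$ is algebraically split, it has $n\ge3$ components, $\Delta_L\neq0$, and $r(L)=2^{n+2}$.
\end{Condition}

\begin{Proposition}\label{prop_floer}
If $L$ satisfies Condition \ref{cond}, then:
\begin{enumerate}
\item $n=3$;
\item for every orientation, $L$ is fibered, and the fiber is a torus with three holes;
\item each longitude $\lambda_i$ bounds a connected orientable surface of genus at most one in $E$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Fix an arbitrary orientation. The link is non-split because $\Delta_L\ne0$. All the inequalities in \eqref{eq_chain} are equalities. Hence, for each $s$, the dimension of $\HFL(L,s)$ is the absolute value of the corresponding coefficient of $P_L$.

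The constant term of the symmetrized Alexander polynomial of a knot is odd, so $\HFK(K_i,0)\neq0$. By \eqref{eq_graded}, the support of $P_L$ meets each hyperplane $\{s_i=0\}$. Lemma \ref{lem_poly} therefore gives
\begin{equation}\label{eq_product}
P_L=\pm\prod_{i=1}^n\big(x_i^{d_i}-2+x_i^{-d_i}\big).
\end{equation}

By \eqref{eq_euler} and \eqref{eq_product}, the one-variable Alexander polynomial $(t-1)\Delta_L(t,\dots,t)$ vanishes to order exactly $n+1$ at $t=1$. On the other hand, the Conway polynomial of an algebraically split link is divisible by $z^{2n-2}$ \cite{Lev}. Hence $n+1\ge2n-2$, which proves (1).

The sum $s_1+s_2+s_3$ attains its maximum on the support of $P_L$ only at $(d_1,d_2,d_3)$, where the coefficient is $\pm1$. By Theorem \ref{thm_fibered}, $L$ is fibered and $d_i-1\in\{-d_i,0,d_i\}$ for each $i$. Thus $d_i=1$, and Theorem \ref{thm_norm} becomes
$$
\|h\|_T=|h_1|+|h_2|+|h_3|.
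$$
Taking $h=(1,1,1)$ shows that the fiber has Euler characteristic $-3$. It is connected and has three boundary components, which proves (2).

Finally, take $h=e_i$ and a norm-minimizing surface dual to $h$. After capping off inessential boundary circles with disks, and adjacent oppositely oriented boundary circles with annuli, we may assume that its boundary is coherently oriented on each component of $\partial E$. Since the linking numbers vanish, the boundary is then a single copy of $\lambda_i$. The component containing $\lambda_i$ has Euler characteristic at least $-1$, which proves (3).
\end{proof}

\section{Tori in the zero surgery}

In this section $L$ satisfies Condition \ref{cond}. Let $N$ be the manifold obtained by filling $E$ along the three longitudes, and let $J=J_1\cup J_2\cup J_3\subset N$ be the union of the cores of the filling. The classes $[J_i]=[\mu_i]$ form a basis of $H_1(N;\bZ)\cong\bZ^3$.

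By Proposition \ref{prop_floer}(2), $N$ is a torus bundle over the circle. Its first Betti number is $3$, so the monodromy is trivial and
$$
N\cong T^3.
$$

\begin{Definition}
An \emph{admissible torus of type $i$} is an embedded torus in $N$ that meets $J_i$ transversely at one point and is disjoint from the other components of $J$. We call that point its \emph{puncture}.
\end{Definition}

There is no non-separating sphere in $T^3$, so Proposition \ref{prop_floer}(3) provides admissible tori of all three types. For the same reason, admissible tori are incompressible. Up to sign, their homology classes form the basis dual to $[J_1],[J_2],[J_3]$. By the ring structure of $H^*(T^3)$, if $T_i$ and $T_j$ are transverse admissible tori of different types, then
\begin{equation}\label{eq_class}
[T_i\cap T_j]=\pm[J_k],\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}

\begin{Lemma}\label{lem_disks}
Let $T_i$ and $T_j$ be as above. A component $\gamma$ of $T_i\cap T_j$ that bounds a disk in one of the tori bounds a disk in both, and neither disk contains a puncture.
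\end{Lemma}

\begin{proof}
The first statement holds because both tori are $\pi_1$-injective. The two disks form a singular sphere, which is null-homologous because $\pi_2(N)=0$. If the disk in $T_i$ contained the puncture, this sphere would have intersection number $\pm1$ with $J_i$. The same applies to $T_j$.
\end{proof}

Suppose such a circle $\gamma$ is innermost on $T_i$. We may then replace the disk that it bounds in $T_j$ by a parallel copy of the disk that it bounds in $T_i$. The result is an admissible torus of type $j$ that meets $T_i$ in fewer circles. We call this a \emph{disk exchange}.

\begin{Lemma}\label{lem_pair}
Let $T_1$ be an admissible torus of type $1$, and let $j\in\{2,3\}$. There is an admissible torus of type $j$ that meets $T_1$ transversely in a single circle.
\end{Lemma}

\begin{proof}
Choose $T_j$ so that the number of circles in $T_1\cap T_j$ is minimal. No disk exchange is possible, so all the circles are essential on both tori. They are therefore parallel on each torus, and by \eqref{eq_class} their signed count is $\pm1$.

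Suppose there is more than one circle. Then both orientations occur, so at least two of the annuli into which the circles cut $T_1$ lie between oppositely oriented circles. Let $A$ be such an annulus that does not contain the puncture. Remove a neighborhood of $\partial A$ from $T_j$, and glue in two parallel copies of $A$, one on each side of $T_1$. The new surface is embedded, oriented, and assembled from annuli, so it is a union of tori. It meets $J$ only at the puncture of $T_j$. The component containing this puncture is an admissible torus of type $j$ that meets $T_1$ in fewer circles, which is a contradiction.
\end{proof}

\begin{Proposition}\label{prop_cube}
There is an identification $N\cong\bR^3/\bZ^3$ under which the $i$-th coordinate torus $\{x_i=0\}$ is admissible of type $i$, for $i=1,2,3$.
\end{Proposition}

\begin{proof}
Fix $T_1$, and choose $T_2$ and $T_3$ by Lemma \ref{lem_pair}. By \eqref{eq_class}, the circles $\alpha_2=T_1\cap T_2$ and $\alpha_3=T_1\cap T_3$ form a basis of $H_1(T_1;\bZ)$. On a once-punctured torus, the geometric intersection number of two non-separating simple closed curves is the absolute value of their algebraic intersection number. We can therefore move $T_3$, by an ambient isotopy that preserves $T_1$ and is supported away from $J$, until $\alpha_2$ and $\alpha_3$ meet transversely at one point. After a small perturbation, the three tori are in general position with exactly one triple point.

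By \eqref{eq_class}, $T_2\cap T_3$ contains an essential circle, and each of its essential circles is homologous to $\pm[J_1]$ and hence meets $T_1$. So there is exactly one essential circle, and the remaining circles are disjoint from $T_1$. The disks that they bound in $T_2$ and $T_3$ are also disjoint from $T_1$, because $\alpha_2$ and $\alpha_3$ are essential. We remove these circles by disk exchanges, which do not affect the intersections with $T_1$.

Now any two of the tori meet in one circle, and there is one triple point. Cutting $N$ along $T_1$ gives $T^2\times[0,1]$, in which $T_2$ becomes an incompressible spanning annulus. Cutting along this annulus gives a solid torus, in which $T_3$ becomes a meridian disk. The last cut gives a ball whose boundary is divided into six squares in the pattern of a cube. The faces are labeled by the two sides of the three tori. The gluing of two opposite faces respects the labels of the adjacent faces, so it is the standard one.
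\end{proof}

\section{An equation in the free group}

This section is purely algebraic. Its result will be used to determine the position of $J$ inside the cube. Let $F$ be the free group with basis $a,b,c$.

\begin{Lemma}\label{lem_basis}
If $\{a,b,c'\}$ generates $F$ and $c'$ is conjugate to $c^{-1}$, then $c'=uc^{-1}u^{-1}$ for some $u\in\langle a,b\rangle$.
\end{Lemma}

\begin{proof}
Write $c'=u\,d\,u'$, where $u,u'\in\langle a,b\rangle$ and the reduced word $d$ begins and ends with a letter $c^{\pm1}$. Every non-zero power of $d$ also begins and ends with such a letter, and contains at least as many of them as $d$ does. Hence there is no cancellation in an alternating product of non-zero powers of $d$ and non-trivial elements of $\langle a,b\rangle$. Since $c$ is such a product, $d=c^{\pm1}$. The element $d\,u'u$ is then cyclically reduced and conjugate to $c^{-1}$, so $d=c^{-1}$ and $u'u=1$.
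\end{proof}

\begin{Proposition}\label{prop_equation}
The equation
\begin{equation}\label{eq_word}
c\cdot va^{-1}v^{-1}\cdot b\cdot uc^{-1}u^{-1}\cdot a\cdot wb^{-1}w^{-1}=1
\end{equation}
has at most eight solutions with $u\in\langle a,b\rangle$, $v\in\langle b,c\rangle$ and $w\in\langle c,a\rangle$.
\end{Proposition}

\begin{proof}
Let $\theta$ be the automorphism $c\mapsto b\mapsto a\mapsto c$ of $F$. Applying $\theta$ to \eqref{eq_word} and permuting the word cyclically, we see that
$$
\Theta(u,v,w):=(\theta v,\theta w,\theta u)
$$
is a permutation of the set of solutions, with $\Theta^3$ the identity.

For a solution $S=(u,v,w)$, let $k=k(S)$ be the exponent sum of $b$ in $v$, and let $m=m(S)$ be the exponent sum of $a$ in $w$. Setting $c=1$ in \eqref{eq_word} gives
$$
b^ka^{-1}b^{1-k}a^{1+m}b^{-1}a^{-m}=1.
$$
If $k\neq1$ and $m\ne-1$, the left-hand side is a non-empty reduced word. If $k=1$ the equation forces $m=0$, and if $m=-1$ it forces $k=0$. Hence
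\begin{equation}\label{eq_km}
k\in\{0,1\},\qquad m=k-1.
\end{equation}

Let $D:F\to\bZ[\langle a,b\rangle]$ be the Fox derivative with respect to $c$, followed by the substitution $c=1$. Thus $Da=Db=0$, $Dc=1$, and $D(gh)=Dg+\bar g\,Dh$, where $\bar g$ is obtained from $g$ by setting $c=1$. The element $Dg$ is a signed sum of group elements, one for each letter $c^{\pm1}$ of $g$. We have $Dv\in\bZ[b^{\pm1}]$ and $Dw\in\bZ[a^{\pm1}]$. Put $\alpha=b^ka^{-1}b^{-k}$ and $\beta=a^mba^{-m}$, so that $\alpha ba=\beta$. Applying $D$ to \eqref{eq_word} yields
\begin{equation}\label{eq_fox}
\alpha bu-1=(1-\alpha)\,Dv+(\beta-1)\,Dw.
\end{equation}

Consider the graph whose vertex set is the group $\langle a,b\rangle$, and which has, for each $j\in\bZ$, a \emph{$v$-edge} from $\alpha b^j$ to $b^j$ and a \emph{$w$-edge} from $a^j$ to $\beta a^j$. The coefficients of $Dv$ and $Dw$ define a $1$-chain on this graph, and \eqref{eq_fox} says that its boundary is $\alpha bu-1$. There are two cases.

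\smallskip
Case 1: $(k,m)=(1,0)$. The $v$-edges join $b^j$ to $ba^{-1}b^{j-1}$, and the $w$-edges join $a^j$ to $ba^j$. Each vertex lies on at most one edge of each kind, and only $1$, $b$, $ba^{-1}$ lie on edges of both kinds. So the graph is a forest, and the component of $1$ is the path
$$
ba^{-1}b^{-1}\ \overset{v}{\longleftrightarrow}\ 1\ \overset{w}{\longleftrightarrow}\ b\ \overset{v}{\longleftrightarrow}\ ba^{-1}\ \overset{w}{\longleftrightarrow}\ a^{-1}.
$$
The element $\alpha bu=ba^{-1}u$ is one of these vertices, and the $1$-chain is the path from $1$ to it. In the same order,
\begin{equation}\label{eq_list1}
u\in\{\,b^{-1},\ ab^{-1},\ a,\ 1,\ ab^{-1}a^{-1}\,\}.
\end{equation}
For the last value, the chain contains two $w$-edges. Then $w$ contains at least two letters $c^{\pm1}$, while the exponent sum of $a$ in $w$ is zero.

\smallskip
Case 2: $(k,m)=(0,-1)$. The $v$-edges join $b^j$ to $a^{-1}b^j$, and the $w$-edges join $a^j$ to $a^{-1}ba^{j+1}$. Only $1$, $a^{-1}$, $a^{-1}b$ lie on two edges. Again the graph is a forest, and the component of $1$ is
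$$
a^{-1}ba\ \overset{w}{\longleftrightarrow}\ 1\ \overset{v}{\longleftrightarrow}\ a^{-1}\ \overset{w}{\longleftrightarrow}\ a^{-1}b\ \overset{v}{\longleftrightarrow}\ b.
$$
Since $\alpha bu=a^{-1}bu$, we obtain
\begin{equation}\label{eq_list2}
u\in\{\,a,\ b^{-1}a,\ b^{-1},\ 1,\ b^{-1}ab\,\}.
\end{equation}
For the last value, the chain contains two $v$-edges. Then $v$ contains at least two letters $c^{\pm1}$, while the exponent sum of $b$ in $v$ is zero.

\smallskip
Every word in \eqref{eq_list1} and \eqref{eq_list2} has the following property: if one of the two generators occurs more than once, then the other has non-zero exponent sum. Applying this to $\Theta S$ and $\Theta^2S$ shows that $v$ and $w$ have the same property. This rules out the last word in each list.

The remaining four words in each list have distinct images in the abelianization. The exponent sum of $a$ in $u$ is $k(\Theta^2S)$, and that of $b$ is $m(\Theta S)=k(\Theta S)-1$. Hence $u$ is determined by the triple
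$$
\big(k(S),\,k(\Theta S),\,k(\Theta^2S)\big)\in\{0,1\}^3.
$$
By symmetry, so are $v$ and $w$.
\end{proof}

\section{Arcs in the cube}

This section determines the exterior of a link satisfying Condition \ref{cond}. Let $C=[0,1]^3$. We consider tangles $t=t_1\cup t_2\cup t_3$ in $C$ for which the arc $t_i$ joins the centers of the faces $\{x_i=0\}$ and $\{x_i=1\}$, up to isotopy relative to $\partial C$. Such a tangle closes up to a link $\hat t\subset\bR^3/\bZ^3$. The meridians of $\hat t$ bound punctured coordinate tori, so the first cohomology of its exterior is identified with $H^1(T^3;\bZ)=\bZ^3$.

For a vertex $o$ of $C$, let $H_o$ be the union of the three faces containing $o$. If $o'$ is the opposite vertex, then $\partial C$ is the union of the disks $H_o$ and $H_{o'}$. After thickening their common boundary to an annulus, we may regard $C$ as a cylinder $D^2\times[0,1]$ with ends $H_o$ and $H_{o'}$.

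\begin{Definition}
The tangle $t$ is \emph{fully braided} if, for each of the four pairs of opposite vertices, it is isotopic to a braid in the corresponding cylinder. It is \emph{straight} if it consists of three disjoint segments parallel to the coordinate axes, with their endpoints slid within the faces to the centers.
\end{Definition}

In a straight tangle any two strands form a tangle with one crossing, and the three crossings can be chosen independently. Thus there are exactly eight straight tangles, and they are distinguished by their two-strand subtangles.

\begin{Lemma}\label{lem_braided}
Suppose that every class $\epsilon\in\{\pm1\}^3$ is represented by a fibration of the exterior of $\hat t$ whose fiber has Euler characteristic $-3$. Then $t$ is fully braided. In particular, straight tangles are fully braided.
\end{Lemma}

\begin{proof}
By symmetry, it is enough to consider $\epsilon=(1,1,1)$ and the diagonal through the origin. Take the oriented sum of the three coordinate tori, by smoothing their union near the double circles. The result is a torus $\hat\Sigma$ that is transverse to the constant vector field $(1,1,1)$ and meets $\hat t$ at three points. The part $\Sigma$ of $\hat\Sigma$ in the exterior of $\hat t$ is connected, is dual to $\epsilon$, and has Euler characteristic $-3$. It is therefore isotopic to a fiber \cite{Thu}, and the exterior cut along $\Sigma$ is a product $\Sigma\times[0,1]$.

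The flow segments of the vector field identify $T^3$ cut along $\hat\Sigma$ with $\hat\Sigma\times[0,1]$. The cube, with its edges rounded, appears as a sub-cylinder $D\times[0,1]$ containing $t$, where $D\subset\hat\Sigma$ is the hexagon formed by three faces. The curve $\partial D$ is essential in $\Sigma$, so $\partial D\times[0,1]$ is an incompressible annulus joining the two ends of the product $\Sigma\times[0,1]$. Such an annulus is isotopic to a vertical one \cite{Wal}. Hence the exterior of $t$ in $D\times[0,1]$ is a product, and $t$ is a braid.

If $t$ is straight, then $\hat t$ is isotopic to a union of three closed geodesics parallel to the axes. Each of them meets every fiber of the linear fibration $x\mapsto\epsilon\cdot x$ transversely at one point, so the hypothesis is satisfied.
\end{proof}

\begin{Proposition}\label{prop_straight}
Every fully braided tangle is straight.
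\end{Proposition}

\begin{proof}
Let $t$ be fully braided, and take the origin $o$ as the base point. Let $a,b,c$ be the loops in the faces $\{x_1=0\}$, $\{x_2=0\}$, $\{x_3=0\}$ that encircle the endpoints of $t$. Let $a',b',c'$ be the analogous loops in the opposite faces, each joined to $o$ by the edge of $C$ that leads from $o$ to that face. The tails of these six loops leave $o$ in the cyclic order $c,a',b,c',a,b'$. Orienting all the loops by a suitable orientation of $\partial C$, we have
\begin{equation}\label{eq_sphere}
c\,a'\,b\,c'\,a\,b'=1
\end{equation}
in $\pi_1(\partial C-t)$.

For every vertex $o''$, the map $\pi_1(H_{o''}-t)\to\pi_1(C-t)$ is an isomorphism. For the vertex $o$, this identifies $\pi_1(C-t)$ with $F=\langle a,b,c\rangle$. For the three vertices adjacent to $o$, it shows that each of
$$
\{a',b,c\},\qquad\{a,b',c\},\qquad\{a,b,c'\}
$$
generates $F$. Moreover, $a',b',c'$ are conjugate in $F$ to $a^{-1},b^{-1},c^{-1}$ respectively, since they are oppositely oriented meridians of the same arcs. By Lemma \ref{lem_basis},
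$$
a'=va^{-1}v^{-1},\qquad b'=wb^{-1}w^{-1},\qquad c'=uc^{-1}u^{-1}
$$
with $u\in\langle a,b\rangle$, $v\in\langle b,c\rangle$, $w\in\langle c,a\rangle$. By \eqref{eq_sphere}, the triple $(u,v,w)$ solves \eqref{eq_word}.

This triple determines the kernel of $\pi_1(\partial C-t)\to\pi_1(C-t)$. Regarding $t$ as a braid along one diagonal, the kernel determines the isomorphism that the braid induces between the fundamental groups of the two punctured ends. By Artin's theorem (see \cite{Bir}), that isomorphism determines the braid. Proposition \ref{prop_equation} now shows that there are at most eight fully braided tangles. By Lemma \ref{lem_braided}, the eight straight tangles account for all of them.
\end{proof}

\begin{Corollary}\label{cor_exterior}
If two links satisfy Condition \ref{cond}, then there is a homeomorphism between their exteriors that takes longitudes to longitudes.
\end{Corollary}

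\begin{proof}
Suppose $L$ satisfies the condition. By Proposition \ref{prop_cube}, $(N,J)\cong(T^3,\hat t\,)$ for a tangle $t$ as above. By Proposition \ref{prop_floer}(2) and Lemma \ref{lem_braided}, $t$ is fully braided, so it is straight. Thus $J$ is isotopic to
$$
\big(S^1\times\{y_1\}\times\{z_1\}\big)\cup\big(\{x_2\}\times S^1\times\{z_2\}\big)\cup\big(\{x_3\}\times\{y_3\}\times S^1\big),
$$
where $x_2\ne x_3$, $y_1\neq y_3$ and $z_1\neq z_2$ in $S^1$. The space of such parameters is connected, so the homeomorphism type of $(N,J)$ does not depend on $L$. The exterior of $L$ is the exterior of $J$, and the longitudes of $L$ are the meridians of $J$.
\end{proof}

\section{The link $B_{p,q}$}

This section computes the rank of Khovanov homology for a family of links that share the exterior of $B$.

Write $B=B_1\cup B_2\cup B_3$. The components $B_2$ and $B_3$ bound disjoint disks, each of which meets $B_1$ at two points. Inserting $p$ and $q$ full twists along these disks turns $B_1$ into the double twist knot $K_{p,q}$. This is the two-bridge knot, trivial when $pq=0$, that bounds the plumbing of two unknotted bands with $p$ and $q$ full twists. With a suitable convention for the signs of the twists,
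$$
\det(K_{p,q})=|4pq-1|.
$$
Since $K_{p,q}$ is alternating, \cite{MO} and \cite[Corollary 3.2.C]{Shu} give
\begin{equation}\label{eq_twist}
r(K_{p,q})=2\,|4pq-1|.
\end{equation}

\begin{Definition}
Let $B_{p,q}:=K_{p,q}\cup B_2\cup B_3$. In particular, $B_{0,0}=B$.
\end{Definition}

The next lemma is probably known to experts. We include a proof.

\begin{Lemma}\label{lem_ring}
Let $L_0$ be a link, and let $U$ be the boundary of a disk that meets $L_0$ transversely at two points. Let $L_+$ and $L_-$ be obtained from $L_0$ by a positive and a negative full twist along the disk. Then
$$
r(L_0\cup U)=r(L_+)+r(L_-).
$$
\end{Lemma}

\begin{proof}
We use Bar-Natan's complex $[T]$ of a tangle $T$, in the category of dotted cobordisms over $\bZ/2$ \cite{BN}, and we suppress grading shifts. Let $\sigma$ be a crossing between two vertical strands, and let $R$ be the tangle formed by two vertical strands and a circle around them. The two resolutions of a crossing in the four-crossing diagram of $R$ are isotopic to $\sigma^2$ and $\sigma^{-2}$. Choosing the sign of $\sigma$ appropriately, $[R]$ is homotopy equivalent to the cone of a chain map $f:[\sigma^{-2}]\to[\sigma^2]$.

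Stacking with $\sigma^2$ shows that $[R\sigma^2]$ is homotopy equivalent to the cone of a map $f':[\sigma^0]\to[\sigma^4]$. The functor $\Hom([\sigma^0],-)$ takes the complex of a tangle to the Khovanov complex of its braid-like closure. The closures of $\sigma^0$, $\sigma^4$ and $R\sigma^2$ are, up to mirror image, the two-component unlink, $T(2,4)$, and $T(3,3)=\mathrm{L6n1}$. Their ranks are $4$, $8$ and $12$; see for instance \cite{XZ}. Since $12=4+8$, composition with $f'$ induces the zero map on homology.

This map sends the class of the identity of $[\sigma^0]$ to the homotopy class of $f'$. Hence $f'$ is null-homotopic. Stacking with $\sigma^{-2}$ shows that $f$ is null-homotopic too. Therefore $[R]\simeq[\sigma^{-2}]\oplus[\sigma^2]$, and the lemma follows by gluing in the rest of the link.
\end{proof}

\begin{Proposition}\label{prop_Bpq}
We have $r(B)=32$, and $r(B_{p,q})\ge36$ for $(p,q)\neq(0,0)$.
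\end{Proposition}

\begin{proof}
Applying Lemma \ref{lem_ring} to $B_2$ and then to $B_3$, and using \eqref{eq_twist}, we obtain
$$
r(B_{p,q})=2\sum_{\epsilon,\eta\in\{\pm1\}}\big|4(p+\epsilon)(q+\eta)-1\big|.
$$
For $p=q=0$ this equals $2(3+5+5+3)=32$. The sum is invariant under $(p,q)\mapsto(q,p)$ and $(p,q)\mapsto(-p,-q)$, so in the remaining cases we may assume $p\ge1$. By the triangle inequality, the two terms with $\epsilon=1$ add up to at least $8(p+1)\ge16$. The other two terms are odd, so the sum is at least $18$.
\end{proof}

\section{The identification of $L$}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The inequality is Proposition \ref{prop_lower}. The Borromean rings are algebraically split with $\Delta_B\doteq(x_1-1)(x_2-1)(x_3-1)$, and $r(B)=32$ by Proposition \ref{prop_Bpq}. Hence $B$ attains the bound and satisfies Condition \ref{cond}.

Conversely, suppose $L$ satisfies Condition \ref{cond}. By Corollary \ref{cor_exterior}, there is a homeomorphism from the exterior of $L$ to that of $B$ that preserves longitudes. Each meridian of $L$ meets the corresponding longitude once, so the meridians are sent to slopes $1/p_1,1/p_2,1/p_3$ with $p_i\in\bZ$. Surgery on $B$ with these slopes gives $S^3$, and the cores of the surgery form $L$ or its mirror image.

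Suppose all the $p_i$ are non-zero. The surgeries on $B_2$ and $B_3$ give back $S^3$ and turn $B_1$ into a non-trivial double twist knot. A non-trivial surgery on that knot would then give $S^3$, which is impossible by \cite{GL}. So some $p_i$ is zero, and by the cyclic symmetry of $B$ we may assume $p_1=0$.

The remaining two surgeries are realized by twisting along the disks bounded by $B_2$ and $B_3$. Hence $L$ is isotopic to some $B_{p,q}$ or to its mirror image. Since $r(L)=32$, Proposition \ref{prop_Bpq} gives $p=q=0$. The Borromean rings are amphichiral, so $L$ is isotopic to $B$.
\end{proof}

\begin{thebibliography}{BDLLS21}

\bibitem[BDLLS21]{BDLLS} J. A. Baldwin, N. Dowlin, A. S. Levine, T. Lidman, and R. Sazdanovic, \emph{Khovanov homology detects the figure-eight knot}, Bull. Lond. Math. Soc. \textbf{53} (2021).

\bibitem[BHS25]{BHS} J. A. Baldwin, Y. Hu, and S. Sivek, \emph{Khovanov homology and the cinquefoil}, J. Eur. Math. Soc. \textbf{27} (2025).

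\bibitem[BS22]{BS} J. A. Baldwin and S. Sivek, \emph{Khovanov homology detects the trefoils}, Duke Math. J. \textbf{171} (2022).

\bibitem[BS25]{BS2} J. A. Baldwin and S. Sivek, \emph{Floer homology and non-fibered knot detection}, Forum Math. Pi \textbf{13} (2025).

\bibitem[BSX19]{BSX} J. A. Baldwin, S. Sivek, and Y. Xie, \emph{Khovanov homology detects the Hopf links}, Math. Res. Lett. \textbf{26} (2019).

\bibitem[BV18]{BVV} J. A. Baldwin and D. S. Vela-Vick, \emph{A note on the knot Floer homology of fibered knots}, Algebr. Geom. Topol. \textbf{18} (2018).

\bibitem[BN05]{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005).

\bibitem[BaSe15]{BaSe} J. Batson and C. Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. \textbf{164} (2015).

\bibitem[BD22]{BD} F. Binns and S. Dey, \emph{Rank bounds in link Floer homology and detection results}, arXiv:2201.03048.

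\bibitem[BD24]{BD2} F. Binns and S. Dey, \emph{Floer homology, clasp-braids and detection results}, arXiv preprint (2024).

\bibitem[Bir74]{Bir} J. S. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton University Press, 1974.

\bibitem[Coc85]{Coc} T. D. Cochran, \emph{Concordance invariance of coefficients of Conway's link polynomial}, Invent. Math. \textbf{82} (1985).

\bibitem[Dow24]{Dow} N. Dowlin, \emph{A spectral sequence from Khovanov homology to knot Floer homology}, J. Amer. Math. Soc. \textbf{37} (2024); arXiv:1811.07848.

\bibitem[Ghi08]{Ghi} P. Ghiggini, \emph{Knot Floer homology detects genus-one fibred knots}, Amer. J. Math. \textbf{130} (2008).

\bibitem[GL89]{GL} C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem[GLLM23]{GLLM} E. Gorsky, T. Lidman, B. Liu, and A. H. Moore, \emph{Triple linking numbers and Heegaard Floer homology}, Int. Math. Res. Not. (2023).

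\bibitem[HN13]{HN} M. Hedden and Y. Ni, \emph{Khovanov module and the detection of unlinks}, Geom. Topol. \textbf{17} (2013).

\bibitem[Hos85]{Hos} J. Hoste, \emph{The first coefficient of the Conway polynomial}, Proc. Amer. Math. Soc. \textbf{95} (1985).

\bibitem[Juh08]{Juh} A. Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008).

\bibitem[Kho00]{Kho} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000).

\bibitem[KM11]{KM} P. B. Kronheimer and T. S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{113} (2011).

\bibitem[Lee05]{Lee} E. S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. \textbf{197} (2005).

\bibitem[Lev97]{Lev} J. Levine, \emph{The Conway polynomial of an algebraically split link}, Knots '96 (Tokyo), World Scientific, 1997.

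\bibitem[LXZ21]{LXZ} Z. Li, Y. Xie, and B. Zhang, \emph{Two detection results of Khovanov homology on links}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem[MO08]{MO} C. Manolescu and P. Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of G\"okova Geometry-Topology Conference 2007 (2008).

\bibitem[Mar22]{Mar} G. Martin, \emph{Khovanov homology detects $T(2,6)$}, Math. Res. Lett. \textbf{29} (2022).

\bibitem[Ni07]{Ni} Y. Ni, \emph{Knot Floer homology detects fibred knots}, Invent. Math. \textbf{170} (2007).

\bibitem[Ni09]{Ninorm} Y. Ni, \emph{Link Floer homology detects the Thurston norm}, Geom. Topol. \textbf{13} (2009).

\bibitem[OS08a]{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. \textbf{8} (2008).

\bibitem[OS08b]{OSnorm} P. Ozsv\'ath and Z. Szab\'o, \emph{Link Floer homology and the Thurston norm}, J. Amer. Math. Soc. \textbf{21} (2008).

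\bibitem[Sar11]{Sar} S. Sarkar, \emph{A note on sign conventions in link Floer homology}, Quantum Topol. \textbf{2} (2011).

\bibitem[Shu14]{Shu} A. N. Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math. \textbf{225} (2014).

\bibitem[Thu86]{Thu} W. P. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no. 339.

\bibitem[Tor53]{Tor} G. Torres, \emph{On the Alexander polynomial}, Ann. of Math. \textbf{57} (1953).

\bibitem[Wal68]{Wal} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968).

\bibitem[XZ19]{XZ} Y. Xie and B. Zhang, \emph{Classification of links with Khovanov homology of minimal rank}, arXiv:1909.10032.

\bibitem[XZ22]{XZsmall} Y. Xie and B. Zhang, \emph{On links with Khovanov homology of small ranks}, Math. Res. Lett. \textbf{29} (2022).

\end{thebibliography}

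\end{document}
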